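\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bfseries Dimension-free variance and Berry--Esseen bounds for random polytopes in arbitrary convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ be the number of vertices of the convex hull of $n$ uniform random points in a convex body $K\subset\RR^d$, and let $V$ be $n$ times the fraction of the volume of $K$ which the hull misses. We prove that $\var N\le C(\EE N)^{2-c}$ and $\var V\le Ce^{-cd}(\EE V)^{2-c}$ with absolute constants $C,c>0$. Thus both quantities obey a law of large numbers uniformly over all convex bodies of all dimensions $d\ge2$. For Poisson samples we deduce a Berry--Esseen bound for $N-V$, again with absolute constants. High-dimensional cubes show that the exponent $2-c$ cannot be replaced by $1$, the value for polygons and for smooth bodies of fixed dimension. The proof rests on a dimension-free estimate for overlapping caps, which we derive from the slicing theorem.
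\end{abstract}

\section{Introduction and results}

Let $K\subset\RR^d$, $d\ge2$, be a convex body of volume $|K|=1$. We write $P$ for the convex hull of a random sample in $K$. In the \emph{binomial model} the sample consists of $n$ independent uniform points. In the \emph{Poisson model} it is a homogeneous Poisson point process $\eta$ with $\EE(\#\eta)=n$. We study the vertex number and the normalised missed volume,
$$
N:=f_0(P)\qquad\text{and}\qquad V:=n\,|K\setminus P|.
$$
In the Poisson model Efron's identity says that $\EE N=\EE V$.

In the plane the fluctuations of these variables are well understood. For a polygon with $\ell$ vertices, Gusakova, Reitzner and Th\"ale \cite{GRT} determined the constant term in
$$
\var N=\frac{10\ell}{27}\log n+O(1)
$$
and proved a Berry--Esseen bound of order $(\log n)^{-1/2}$. For arbitrary planar bodies Pardon \cite{Pardon} showed that $\var N$ is comparable to $\EE N$ and obtained a uniform central limit theorem, whose optimal rate was found by Th\"ale \cite{Thale}. In a fixed dimension $d\ge3$ there are variance estimates and central limit theorems for smooth bodies \cite{Reitzner,LSY} and for polytopes \cite{BR10,CY}. For general bodies, B\'ar\'any and Reitzner \cite{BRvar} proved that the variance is at least of the order of the mean, and conjectured a matching upper bound. Vu \cite{Vu} and Brunel \cite{Brunel} gave deviation inequalities, and Pafis \cite{PafisD} estimated the factorial moments of $N$.

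The limit theorems just mentioned describe the limit $n\to\infty$ for fixed $d$, and their constants depend on $d$. They do not apply when, say, $n$ is exponential in $d$. This is the range in which $P$ begins to fill a cube, and the work on such thresholds \cite{DFM,BGP,PafisC} concerns the expected volume. Our main result controls the fluctuations for all $K$, $d$ and $n$ at once.

\begin{theorem}\label{thm:var}
There are absolute constants $C,c>0$ such that, in both models, for every $d\ge2$, every convex body $K\subset\RR^d$ of volume one and every $n\ge4$,
$$
\var N\le C\,(\EE N)^{2-c}\qquad\text{and}\qquad \var V\le C\,e^{-cd}\,(\EE V)^{2-c}.
$$
\end{theorem}

\begin{corollary}\label{cor:lln}
In both models,
$$
\lim_{n\to\infty}\ \sup_{d\ge2}\ \sup_{K\subset\RR^d}\Big(\frac{\var N}{(\EE N)^2}+\frac{\var V}{(\EE V)^2}\Big)=0 .
$$
\end{corollary}

The second theorem shows that the random error in Efron's identity is asymptotically Gaussian in the same generality. Here $\Phi$ is the standard normal distribution function.

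\begin{theorem}\label{thm:BE}
There are absolute constants $C,c>0$ such that in the Poisson model, for all $d\ge2$, $K$ and $n\ge4$,
$$
\sup_{x\in\RR}\Big|\PP\Big(\frac{N-V}{\sqrt{\EE N}}\le x\Big)-\Phi(x)\Big|\le \frac{C}{(\EE N)^{c}} .
$$
The same bound holds with $\sqrt{\EE N}$ replaced by $\sqrt N$, the quotient being $0$ if $N=0$.
\end{theorem}

One might hope for $\var N\le C\,\EE N$ with an absolute constant. This fails by a power.

\begin{theorem}\label{thm:cube}
There are absolute constants $L,c_0>0$ such that in the Poisson model with $K=[0,1]^d$ and $n=e^{Ld}$ we have $\EE N\to\infty$ as $d\to\infty$ and, for all large $d$,
$$
\min\{\var N,\var V\}\ge(\EE N)^{1+c_0}.
$$
\end{theorem}

\begin{remark}
Suppose that a Poisson process of known intensity $\lambda$ is observed in an unknown convex body $K$ of unknown volume. Baldin and Rei\ss{} \cite{BaldinReiss} introduced the unbiased estimator $|P|+N/\lambda$ of $|K|$. After rescaling, its error is $(N-V)/\lambda$. By Theorem \ref{thm:BE}, the interval with endpoints $|P|+(N\pm z\sqrt N)/\lambda$ therefore contains $|K|$ with probability $2\Phi(z)-1+O((\EE N)^{-c})$, whatever the shape and the dimension of $K$. Normal approximation of this error was studied for polygons in \cite{Groeneboom}, for smooth bodies in \cite{Grygierek}, and for abstract hulls in \cite{LM}.
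\end{remark}

\begin{remark}
By Theorem \ref{thm:cube}, the bound for $N$ in Theorem \ref{thm:var} has the right form. However, we do not determine the best exponent, and our value of $c$ is small. In particular, we do not prove the conjecture of \cite{BRvar}, which concerns a fixed dimension. Nor do we obtain a central limit theorem for $N$ alone, or bounds for faces of positive dimension.
\end{remark}

Let us describe the idea of the proof. A point $x\notin P$ lies in an empty cap of $K$, and a new sample point can absorb $x$ only if it falls into that cap. Hence the variance is governed by the overlaps of pairs of caps. In the plane these can be organised by the cyclic order of directions. In fixed dimension one has Macbeath regions and cap coverings, but they lose factors at least exponential in $d$, and such factors may exceed $\EE N$.

Instead, we replace each cap by an exponential tilt of the uniform distribution. Caps with a noticeable overlap give tilts which are close in relative entropy. The volumes of relative entropy balls are controlled by Paouris' theorem on centroid bodies and by the slicing theorem of Klartag and Lehec. These estimates also lose factors $C^d$, but a ball of level $t\le d$ gains the factor $(t/d)^{d/2}$, which absorbs all losses when $t/d$ is small. When $t/d$ is not small, the losses are of size $e^{O(t)}$, which we can afford. The use of tilts and of the gradient of the logarithmic Laplace transform as a change of variables comes from Klartag \cite{Klartag} and Klartag and Milman \cite{KM}.

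\section{Preliminaries}

The letters $C,c$ denote positive absolute constants which may change from line to line. Exponents $c$ are taken smaller than $1$. We put
$$
\kappa:=3\sqrt d .
$$
For $\theta\in\RR^d$ let
$$
\Lambda(\theta):=\log\int_Ke^{\ip\theta y}\,dy,\qquad p_\theta(y):=e^{\ip\theta y-\Lambda(\theta)}\ind(y\in K).
$$
The log-concave probability density $p_\theta$ has barycentre $b(\theta)=\nabla\Lambda(\theta)$ and covariance matrix $\Sigma(\theta)=\nabla^2\Lambda(\theta)$. The map $b$ is a diffeomorphism from $\RR^d$ onto $\inn K$. The Cram\'er transform $I(x):=\sup_\theta(\ip\theta x-\Lambda(\theta))$ is convex and non-negative, vanishes at the barycentre of $K$, tends to infinity at $\partial K$, and satisfies $\nabla I(b(\theta))=\theta$. Define
$$
\sigma(\theta):=e^{-I(b(\theta))}=\frac1{p_\theta(b(\theta))},\qquad D(x,\theta):=I(x)+\Lambda(\theta)-\ip\theta x\ge0 .
$$
For $x\in\inn K$ we have $D(x,\theta)=I(x)-\log p_\theta(x)$. This is the relative entropy, with respect to $p_\theta$, of the tilt with barycentre $x$. The centred logarithmic Laplace transform of $p_\theta$ is $\Lambda_\theta(w):=\Lambda(\theta+w)-\Lambda(\theta)-\ip w{b(\theta)}$, and the definition of $I$ gives
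\begin{equation}\label{eq:fenchel}
\ip w{x-b(\theta)}\le\Lambda_\theta(w)+D(x,\theta).
\end{equation}
We use the convex sets
$$
B(\theta,t):=\{x:D(x,\theta)\le t\},\qquad W(\theta,t):=\{w:\Lambda_\theta(w)\le t,\ \Lambda_\theta(-w)\le t\}.
$$

We need four known results. Let $p$ be a log-concave probability density on $\RR^d$ with barycentre $0$, covariance matrix $\Sigma$ and logarithmic Laplace transform $\Lambda_p$. Let $Z_t$ be the convex body with support function $w\mapsto(\int|\ip wy|^tp(y)\,dy)^{1/t}$, and let $Z_t^\circ$ be its polar.
\begin{itemize}
\item[(a)] $c^d\le p(0)\sqrt{\det\Sigma}\le C^d$. The upper bound is the slicing theorem \cite{KL}, which builds on \cite{Guan}. For its formulation with log-concave densities and for the comparison of $p(0)$ with $\sup p$ see \cite[Section 2.1]{KM}. The lower bound is classical.
\item[(b)] $|Z_t|\le(C\sqrt{t/d})^d\sqrt{\det\Sigma}$ for $2\le t\le d$, by \cite[Theorem 6.2]{Paouris}.
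\item[(c)] $ctZ_t^\circ\subset\{w:\Lambda_p(w)\le t,\ \Lambda_p(-w)\le t\}$ for $t\ge1$, by \cite[Lemma 2.3]{KM}.
\item[(d)] $|Z|\,|Z^\circ|\ge(c/d)^d$ for every origin-symmetric convex body $Z$, by \cite{BM}.
\end{itemize}

\begin{lemma}\label{lem:balls}
Let $\theta\in\RR^d$, $t\ge2$ and $a:=\min\{t/d,1\}$. Then
$$
\det\Sigma(\theta)\ge c^d\sigma(\theta)^2,\qquad |B(\theta,t)|\le C^de^t\,a^{d/2}\sigma(\theta),\qquad |W(\theta,t)|\ge c^d\,a^{d/2}/\sigma(\theta).
$$
\end{lemma}

\begin{proof}
Apply (a)--(d) to the centred version of $p_\theta$. The first claim is contained in (a). Let $t\le d$. By (a) and (b), $|Z_t|\le C^da^{d/2}\sigma(\theta)$. By \eqref{eq:fenchel} and (c),
$$
B(\theta,t)-b(\theta)\subset2t\,W(\theta,t)^\circ\subset CZ_t .
$$
By (c) and (d), $|W(\theta,t)|\ge(ca)^d/|Z_t|$. This proves both volume bounds for $t\le d$. For $t>d$ we have $W(\theta,t)\supset W(\theta,d)$. Since $D(\cdot,\theta)$ is convex and vanishes at $b(\theta)$, also $|B(\theta,t)|\le(t/d)^d|B(\theta,d)|\le e^t|B(\theta,d)|$.
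\end{proof}

The next lemma uses a scaling argument familiar from the study of the entropic barrier \cite{BE}.

\begin{lemma}\label{lem:entropy}
If $D(x,\theta)\le t$, then $|I(x)-I(b(\theta))|\le t+2d$.
\end{lemma}

\begin{proof}
Translate $K$ so that the maximum of $\ip\theta\cdot$ on $K$ is attained at the origin, and put $h:=-\Lambda(\theta)$. Since $rK\subset K$, we have $\Lambda(r\theta)\le\Lambda(\theta)-d\log r$ for $0<r\le1$. Letting $r\uparrow1$ gives $-d\le\ip\theta{b(\theta)}\le0$, so that $h-d\le I(b(\theta))\le h$. Next, $I(x)=D(x,\theta)+\ip\theta x+h\le t+h$. Finally,
$$
I(x)\ge\tfrac12\ip\theta x-\Lambda(\theta/2)\ge\tfrac12(I(x)-t-h)+h-d\log2,
$$
whence $I(x)\ge h-t-2d\log2$.
\end{proof}

A \emph{cap} is a set of positive volume of the form $K\cap H$, where $H$ is a closed half-space. The body $K$ itself is a cap. For $x\in\inn K$ let $v(x)$ be the least volume of a cap containing $x$. The comparison of $v$ with $e^{-I}$ up to a factor of order $\sqrt d$ in the following lemma is due to Pafis \cite{PafisC}.

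\begin{lemma}\label{lem:tilt}
For every cap $\Gamma$ there is $\theta_\Gamma\in\RR^d$ such that $p_{\theta_\Gamma}\ge1/(\kappa|\Gamma|)$ on $\Gamma$. Moreover, for $x\in\inn K$,
$$
v(x)\le e^{-I(x)}\le\kappa v(x),\qquad\text{and}\qquad D(x,\theta_\Gamma)\le\log\frac{\kappa|\Gamma|}{v(x)}\quad\text{if }x\in\Gamma .
$$
\end{lemma}

\begin{proof}
If $\Gamma=K$, take $\theta_\Gamma=0$. Otherwise write $\Gamma=\{y\in K:\ip uy\ge\beta\}$ and put $G(s):=|\{y\in K:\ip uy\ge s\}|$. By the Brunn--Minkowski inequality, $G^{1/d}$ is concave on $\{G>0\}$. A supporting line at $\beta$ has negative slope, since $G(\beta)<1$. Hence there is $r>0$ with $G(\beta-s/r)\le|\Gamma|(1+s/d)_+^d$ for all $s\in\RR$, and
$$
\int_Ke^{r(\ip uy-\beta)}dy=\int_\RR e^{-s}G(\beta-s/r)\,ds\le|\Gamma|\,\frac{e^dd!}{d^d}\le\kappa|\Gamma| .
$$
So $\theta_\Gamma=ru$ has the required property.

Markov's inequality gives $v(x)\le e^{-I(x)}$. For $x\in\Gamma$ we have $0\le D(x,\theta_\Gamma)\le I(x)+\log(\kappa|\Gamma|)$. This implies the remaining two inequalities.
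\end{proof}

Our measure of the size of the wet part of $K$ is
$$
\omega=\omega_n:=n\,|\{x\in K:I(x)\ge\log n\}| .
$$

\begin{lemma}\label{lem:wet}
For $1\le m\le n$ and $r\ge0$,
\begin{equation}\label{eq:wet}
1/e\le\omega_n,\qquad \omega_m\le e\,\omega_n,\qquad n\,|\{v\le r/n\}|\le3\kappa(1+r)\,\omega_n .
\end{equation}
In both models, $\EE N\ge\EE V\ge\omega_n/4$ for $n\ge2$.
\end{lemma}

\begin{proof}
Place the barycentre of $K$ at the origin. Let $z\in\partial K$, $x\in[0,z)$, $0<a\le1$ and $x_a:=z+a(x-z)$. We claim that
\begin{equation}\label{eq:ray}
I(x_a)\ge I(x)+\log(1/a)-1 .
\end{equation}
Put $\theta:=\nabla I(x)$. Since $I$ is non-decreasing along the ray, $\ip\theta{x_a-x}\ge0$. Choose an affine function $\ell$ with $\ell\ge0$ on $K$, $\ell(z)=0$ and $\ell(x)=1$. Under $p_\theta$, the function $\ell$ is a non-negative log-concave random variable with mean one. Its tail function is log-concave and has the same integral as $e^{-s}$, so it crosses $e^{-s}$ at most once, from above. Therefore
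$$
\int e^{-\ell/a}p_\theta\le\int_0^\infty e^{-s/a}e^{-s}\,ds\le a.
$$
Testing the supremum which defines $I(x_a)$ with $\theta-\nabla\ell/a$, and using $\ell(x_a)=a$, gives \eqref{eq:ray}.

Let $s\in\RR$ and $u\ge0$. On each ray the set $\{I\ge s-u\}$ is a segment $[x,z)$. By \eqref{eq:ray}, the outer fraction $e^{-u-1}$ of this segment lies in $\{I\ge s\}$. Polar integration yields
$$
|\{I\ge s-u\}|\le e^{u+1}|\{I\ge s\}| .
$$
Together with $\omega_1=1$ and $\{v\le r/n\}\subset\{e^{-I}\le\kappa r/n\}$, this proves \eqref{eq:wet}.

If $I(x)\ge\log n$, then $x$ lies in a cap of volume at most $1/n$, which is empty with probability at least $1/4$. Hence $\EE V\ge\omega_n/4$. Finally, $\EE N=\EE V$ in the Poisson model. In the binomial model Efron's identity reads $\EE N=n\,\EE|K\setminus P_{n-1}|\ge\EE V$, where $P_m$ is the hull of the first $m$ points.
\end{proof}

\section{Proofs of the theorems}

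The argument is divided into six steps.
\begin{description}
\item[Step 1:] We bound the region covered by caps which noticeably overlap a given cap.
\item[Step 2:] We attach an empty cap to each missed point and show that it is rarely large.
\item[Step 3:] We estimate the second moment of the volume gained by inserting one point.
\item[Step 4:] We deduce Theorem \ref{thm:var} and Corollary \ref{cor:lln}.
\item[Step 5:] We represent $N-V$ through a stopped random walk and prove Theorem \ref{thm:BE}.
\item[Step 6:] We analyse the cube and prove Theorem \ref{thm:cube}.
\end{description}

\subsection{Step 1: Overlapping caps}

Fix $\eps>0$ and $0<\delta\le1$. For a cap $\Gamma$ with $|\Gamma|\le\eps$, let $A(\Gamma)$ be the set of those $x\in\inn K$ with $v(x)\ge\delta\eps$ which lie in some cap $\Gamma'$ satisfying
$$
|\Gamma'|\le\eps\qquad\text{and}\qquad|\Gamma\cap\Gamma'|\ge\delta\eps .
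$$

\begin{proposition}\label{prop:overlap}
There are absolute constants $C,\alpha\ge1$ such that $A(\Gamma)$ has outer volume at most $Ce^{-d}\delta^{-\alpha}\eps$.
\end{proposition}

\begin{proof}
We may assume that $A(\Gamma)\neq\varnothing$. Put $t:=2\log(\kappa/\delta)\ge2$ and $a:=\min\{t/d,1\}$. In this proof $X\lesssim Y$ means $X\le e^{C(t+d)}Y$. Let $\theta_0:=\theta_\Gamma$ and $\sigma_0:=\sigma(\theta_0)$. For $\theta\in\RR^d$ define
$$
\bar\theta:=\tfrac12(\theta_0+\theta),\qquad J(\theta):=\Lambda(\theta_0)+\Lambda(\theta)-2\Lambda(\bar\theta).
$$
For every $z\in\inn K$,
\begin{equation}\label{eq:mid}
D(z,\theta_0)+D(z,\theta)=J(\theta)+2D(z,\bar\theta).
\end{equation}
We shall count in two ways the pairs $(x,\theta)$ with $x\in B(\theta,4t)$ and $\theta$ in the set $\Theta:=\{J\le4t\}$.

\emph{The volume of $\Theta$.} Let $\theta\in\Theta$. Taking $z=b(\bar\theta)$ in \eqref{eq:mid} shows that $b(\bar\theta)\in B(\theta_0,4t)\cap B(\theta,4t)$. By Lemma \ref{lem:entropy},
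\begin{equation}\label{eq:sigma}
\sigma_0\lesssim\sigma(\bar\theta)\lesssim\sigma_0,\qquad\sigma_0\lesssim\sigma(\theta)\lesssim\sigma_0\qquad(\theta\in\Theta).
\end{equation}
The injective map $\theta\mapsto b(\bar\theta)$ sends $\Theta$ into $B(\theta_0,4t)$. By Lemma \ref{lem:balls} its Jacobian on $\Theta$ satisfies $2^{-d}\det\Sigma(\bar\theta)\gtrsim\sigma_0^2$. Hence $|\Theta|\lesssim a^{d/2}/\sigma_0$. Applying Lemma \ref{lem:balls} once more, we obtain
\begin{equation}\label{eq:pairs}
\int_\Theta|B(\theta,4t)|\,d\theta\lesssim a^{d}.
\end{equation}

\emph{Each point of $A(\Gamma)$ belongs to many pairs.} Let $x\in A(\Gamma)$, let $\Gamma'$ be a corresponding cap, and put $\theta':=\theta_{\Gamma'}$. By Lemma \ref{lem:tilt}, $D(x,\theta')\le t$ and
$$
\delta\eps\le|\Gamma\cap\Gamma'|\le\kappa\eps\int\sqrt{p_{\theta_0}p_{\theta'}}=\kappa\eps\,e^{-J(\theta')/2}.
$$
Thus $J(\theta')\le t$, and the point $m:=b(\bar\theta')$ satisfies $D(m,\theta_0)+D(m,\theta')\le t$. For $w\in W(\theta',t)$ and $z\in\inn K$, inequality \eqref{eq:fenchel} gives
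$$
D(z,\theta'+w)=D(z,\theta')+\Lambda_{\theta'}(w)+\ip{-w}{z-b(\theta')}\le2D(z,\theta')+2t .
$$
With $z=x$ this yields $x\in B(\theta'+w,4t)$. With $z=m$ and \eqref{eq:mid} it yields
$$
J(\theta'+w)\le D(m,\theta_0)+D(m,\theta'+w)\le4t .
$$
Therefore, by Lemma \ref{lem:balls} and \eqref{eq:sigma},
\begin{equation}\label{eq:fat}
|\{\theta\in\Theta:x\in B(\theta,4t)\}|\ge|W(\theta',t)|\gtrsim a^{d/2}/\sigma_0 .
\end{equation}
Moreover, Lemmas \ref{lem:entropy} and \ref{lem:tilt} show that $\sigma_0\lesssim\sigma(\theta')\lesssim e^{-I(x)}\le\kappa\eps\lesssim\eps$.

\emph{Conclusion.} By \eqref{eq:pairs}, \eqref{eq:fat} and Fubini's theorem, $A(\Gamma)$ lies in a measurable set of volume at most
$$
e^{C_1(t+d)}\,a^{d/2}\,\eps
$$
for an absolute constant $C_1\ge1$. Put $\rho:=e^{-4C_1-4}$. If $t\le\rho d$, this is at most $e^{2C_1d}\rho^{d/2}\eps=e^{-2d}\eps$. If $t>\rho d$, it is at most $e^{C_2t-2d}\eps$ with $C_2:=C_1+(C_1+2)/\rho$. In both cases the volume is at most $(\kappa/\delta)^{2C_2}e^{-2d}\eps$. Since $\kappa^{2C_2}e^{-d}$ is bounded in $d$, the claim follows with $\alpha=2C_2$.
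\end{proof}

\subsection{Step 2: The empty cap of a missed point}

Let $x\in\inn K\setminus P$, and let $q$ be the point of $P$ nearest to $x$. Put
$$
\Gamma(x):=\{y\in K:\ip{x-q}{y-q}\ge0\},
$$
with $\Gamma(x):=K$ if $P=\varnothing$. This cap contains $x$, so $|\Gamma(x)|\ge v(x)$. Since $P$ lies in the half-space $\{\ip{x-q}{\cdot-q}\le0\}$ and $x$ does not, for $y\in K$ we have
\begin{equation}\label{eq:absorb}
x\in\conv(P\cup\{y\})\quad\Longrightarrow\quad y\in\Gamma(x).
\end{equation}
Set $R(x):=n|\Gamma(x)|$ if $x\notin P$, and $R(x):=0$ otherwise. The next lemma follows the subsampling argument of Clarkson and Shor \cite{CS}.

\begin{lemma}\label{lem:tail}
In both models, for $n\ge2$, $x\in\inn K$ and $r>0$,
$$
\PP(R(x)\ge r)\le6^de^{-r/3}.
$$
In particular, $\PP(x\notin P)\le6^de^{-nv(x)/3}$.
\end{lemma}

\begin{proof}
Call a set $S$ of at most $d$ points \emph{admissible} if the point $q_S$ of $\conv S$ nearest to $x$ differs from $x$ and lies in the relative interior of $\conv S$. Let $\Gamma_S$ be the cap defined as above with $q_S$ in place of $q$. The empty set is admissible, with $\Gamma_\varnothing=K$. An admissible subset $S$ of the sample is \emph{active} if the interior of $\Gamma_S$ contains no sample point. If $S\neq\varnothing$ is active, then almost surely $q_S$ is the point of $P$ nearest to $x$.

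Almost surely, the sample points in any hyperplane are affinely independent. Hence there is exactly one active set if $x\notin P$, namely the vertex set of the face having $q$ in its relative interior, and there is none if $x\in P$. In the binomial model it follows that
\begin{equation}\label{eq:CS}
\PP(R(x)\ge r)=\sum_{k=1}^{d}\binom nk\int_{K^k}\ind(S\text{ admissible},\ n|\Gamma_S|\ge r)\,(1-|\Gamma_S|)^{n-k}\,dS .
\end{equation}
If $n<2d$, the lemma is trivial, because $R(x)\le n$. Otherwise put $m:=\lceil n/2\rceil\ge d$. Then $\binom nk\le(2e)^k\binom mk$, and $(1-|\Gamma_S|)^{n-m}\le e^{-r/3}$ on the domain of integration. So \eqref{eq:CS} is at most $(2e)^de^{-r/3}$ times the analogous sum for $m$ points without the restriction on $|\Gamma_S|$. That sum equals $\PP(x\notin P_m)\le1$.

In the Poisson model the Mecke formula gives \eqref{eq:CS} with weights $n^ke^{-n|\Gamma_S|}/k!$ for $0\le k\le d$. Comparison with intensity $n/2$ gives the bound $2^de^{-r/2}$.
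\end{proof}

By \eqref{eq:wet},
\begin{equation}\label{eq:expint}
n\int_Ke^{-nv(x)/16}\,dx=\frac1{16}\int_0^\infty e^{-r/16}\,n|\{v\le r/n\}|\,dr\le C\kappa\omega .
\end{equation}
For $nv(x)>12d$, Lemma \ref{lem:tail} gives $\PP(x\notin P)\le e^{-nv(x)/16}$. Together with \eqref{eq:wet} this shows that
\begin{equation}\label{eq:mean}
\EE V\le Cd^{3/2}\omega .
\end{equation}

\subsection{Step 3: Inserting one point}

For $y\in K$ put $\Delta(y):=|\conv(P\cup\{y\})\setminus P|$.

\begin{proposition}\label{prop:L2}
In both models, for $n\ge2$,
$$
n^3\int_K\EE\Delta(y)^2\,dy\le Ce^{-cd}\,\omega_n^{2-c}.
$$
\end{proposition}

\begin{proof}
Let $Y:=e^d\omega$. By \eqref{eq:wet}, $\log Y\ge d-1\ge d/2$. Choose
$$
T:=64\log Y,\qquad\eps:=T/n,\qquad\delta:=Y^{-1/(\alpha+1)},
$$
with $\alpha$ from Proposition \ref{prop:overlap}. Then $\kappa^2\le T$ and $4^de^{-T/16}\le1/Y$. For a random function $F$ on $K$ write $\|F\|^2:=n\int_K\EE F(y)^2\,dy$. We have to bound $\|n\Delta\|^2$.

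Let $E(x,y)$ be the event $x\in\conv(P\cup\{y\})\setminus P$. Split the points $x\in\inn K\setminus P$ into three classes:
$$
(1)\ R(x)>T;\qquad(2)\ R(x)\le T,\ v(x)<\delta\eps;\qquad(3)\ R(x)\le T,\ v(x)\ge\delta\eps .
$$
Let $F_j(y)$ be $n$ times the volume of the set of points $x$ of class $j$ for which $E(x,y)$ occurs. Then $n\Delta=F_1+F_2+F_3$. Classes 2 and 3 lie in the deterministic set $\Omega:=\{v\le\eps\}$, and $n|\Omega|\le6\kappa T\omega$ by \eqref{eq:wet}.

\emph{Class 1.} If $R(x)>T$, then $R(x)\ge T_x:=\max\{T,nv(x)\}$. By \eqref{eq:absorb} and Lemma \ref{lem:tail},
$$
n\int_K\PP\big(E(x,y),R(x)>T\big)\,dy\le\EE\big[R(x)\ind(R(x)\ge T_x)\big]\le6^d(T_x+3)e^{-T_x/3}\le C6^de^{-T/8-nv(x)/8}.
$$
Minkowski's integral inequality and \eqref{eq:expint} give
$$
\|F_1\|\le C3^d\kappa\,e^{-T/16}\omega\le C\omega/Y.
$$

\emph{Class 2.} Let $v(x)<\delta\eps$, and fix a cap of volume $v(x)$ containing $x$. If this cap contains no sample point, then $E(x,y)$ forces $y$ to lie in it. It contains a sample point with probability at most $nv(x)\le\delta T$, and in that case we use \eqref{eq:absorb}. Thus
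$$
n\int_K\PP\big(E(x,y),R(x)\le T\big)\,dy\le\delta T+\delta T\cdot T\le2\delta T^2 .
$$
Minkowski's inequality gives $\|F_2\|^2\le2\delta T^2(n|\Omega|)^2\le C\delta T^5\omega^2$.

\emph{Class 3.} Fix the sample, and let $x,x'$ be of class 3. By \eqref{eq:absorb} and the definition of $A$,
$$
n\int_K\ind(E(x,y))\,\ind(E(x',y))\,dy\le n|\Gamma(x)\cap\Gamma(x')|\le\delta T+T\,\ind\big(x'\in A(\Gamma(x))\big).
$$
Integrating over $x,x'$ and using Proposition \ref{prop:overlap}, we obtain
$$
\|F_3\|^2\le\delta T\,(n|\Omega|)^2+T\cdot n|\Omega|\cdot Ce^{-d}\delta^{-\alpha}T\le CT^4\omega^2\Big(\delta+\frac{\delta^{-\alpha}}{Y}\Big).
$$

Since $\delta^{-\alpha}/Y=\delta$, the three bounds add up to
$$
\|n\Delta\|^2\le C\omega^2(\log Y)^5\,Y^{-1/(\alpha+1)}\le C\omega^2Y^{-c}.\qedhere
$$
\end{proof}

\subsection{Step 4: The variance bounds}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Consider first the Poisson model. The Poincar\'e inequality \cite[Theorem 18.7]{LP} gives $\var V\le n^3\int_K\EE\Delta(y)^2\,dy$. Now apply Proposition \ref{prop:L2} and $\omega_n\le4\EE V$.

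For $N$ we use a two-point version of Efron's identity, as in \cite{Buchta}. If two sample points are vertices, then both lie outside the hull of the remaining points. By the Mecke formula, $\EE N(N-1)\le\EE V^2$, so that $\var N\le\EE V+\var V$. As $\EE N=\EE V\ge1/(4e)$, the bound for $N$ follows.

In the binomial model put $M_m:=|K\setminus P_m|$ and $e_m:=\|M_m-M_{m+1}\|_2$. The Efron--Stein inequality gives $\var M_{m+1}\le(m+1)e_m^2$. By Proposition \ref{prop:L2} and \eqref{eq:wet},
$$
n^3e_m^2\le Ce^{-cd}\omega_n^{2-c}\qquad\text{for }m\in\{n-2,n-1\}.
$$
The case $m=n-1$ proves the bound for $V$. Further, $\EE N=n\,\EE M_{n-1}$ and, as above, $\EE N(N-1)\le n^2\,\EE M_{n-2}^2$. By the triangle inequality,
$$
n\|M_{n-2}\|_2\le n\,\EE M_{n-1}+n\sqrt{\var M_{n-1}}+ne_{n-2}\le\EE N+C(\EE N)^{1-c/2}.
$$
Hence $\var N\le\EE N+C(\EE N)^{2-c/2}$, which is the claim after renaming $c$.
\end{proof}

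\begin{proof}[Proof of Corollary \ref{cor:lln}]
The two ratios are at most $C(\EE N)^{-c}$ and $C(e^d\omega_n)^{-c}$. Fix $d_0$. For $d\ge d_0$ we have $e^d\omega_n\ge e^{d_0-1}$, and $N\ge d_0$ almost surely once the sample has $d_0$ points. For each $d<d_0$, the lower bound for the wet part in \cite{BL} gives
$$
4\,\EE N\ge\omega_n\ge n\,|\{v\le1/(\kappa n)\}|\ge c(d)(\log n)^{d-1}
$$
for $n\ge n_0(d)$, uniformly in $K$. Let $n\to\infty$ and then $d_0\to\infty$.
\end{proof}

\subsection{Step 5: The Berry--Esseen bound}

We use the fact, exploited in \cite{BaldinReiss,LM}, that $K\setminus P$ is a stopping set. It is convenient to work with an elementary discrete version.

\begin{proof}[Proof of Theorem \ref{thm:BE}]
Put $\mu:=\EE N=\EE V$. We may assume that $\mu$ exceeds a large absolute constant. For an integer $k>n$ take $k$ independent uniform \emph{sites} in $K$, and mark each independently with probability $p:=n/k$. Let $Q$ be the hull of the marked sites.

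Reveal the marks as follows. As long as the hull of the sites not yet discarded has an unexamined vertex, examine the one with the smallest index, and discard it if it is unmarked. Let $\tau\le k$ be the number of examinations. Extend the sequence of revealed marks by independent Bernoulli variables with parameter $p$. Given the sites, this produces an i.i.d.\ Bernoulli sequence for which $\tau$ is a stopping time. Denote its partial sums by $S_i$.

The current hull always contains $Q$. At the end all its vertices are marked, so it equals $Q$. An examined site was a vertex of a polytope containing $Q$. It is therefore a vertex of $Q$ if it is marked, and lies outside $Q$ otherwise. Consequently
$$
S_\tau=f_0(Q),\qquad\tau=f_0(Q)+\#\{\text{sites outside }Q\}.
$$
As $k\to\infty$, the set of marked sites converges to $\eta$ in total variation. Given this set, the unmarked sites are independent and uniform. Hence $(S_\tau,p\tau)$ converges in distribution to $(N,V)$.

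Let $Z_i:=S_i-pi$ and $j:=\lfloor\mu/p\rfloor$. Then $Z_j$ converges in distribution to $\Pi-\mu$, where $\Pi$ is Poisson with mean $\mu$. By optional stopping, and since $p\tau\le n$,
$$
\EE(Z_\tau-Z_j)^2=p(1-p)\,\EE|\tau-j|\longrightarrow\EE|V-\mu|\le C\mu^{1-c/2},
$$
where the last step is Theorem \ref{thm:var}. For $x\in\RR$ and $s>0$, Chebyshev's inequality and the portmanteau theorem now give
$$
\PP(N-V<x\sqrt\mu)\le\PP\big(\Pi-\mu\le(x+s)\sqrt\mu\big)+\frac{C\mu^{-c/2}}{s^2}\le\Phi(x)+s+\frac C{\sqrt\mu}+\frac{C\mu^{-c/2}}{s^2}.
$$
Here we used the classical Berry--Esseen bound for $\Pi$. The upper tail is treated in the same way. Taking $s=\mu^{-c/6}$ proves the first assertion.

For the second, Theorem \ref{thm:var} gives $\PP(|N/\mu-1|>s)\le C\mu^{-c}s^{-2}$. Moreover, $|\Phi(x\sqrt{1\pm s})-\Phi(x)|\le Cs$ for all $x$ and $s\le1/2$. The same choice of $s$ finishes the proof.
\end{proof}

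In the same way, $\EE Z_\tau^2=p(1-p)\EE\tau$ and Fatou's lemma give the known estimate \cite{BaldinReiss}
\begin{equation}\label{eq:defect}
\EE(N-V)^2\le\EE N .
\end{equation}

\subsection{Step 6: The cube}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
That $\EE N\to\infty$ is clear from $N\ge\min\{\#\eta,d+1\}$. For the cube, $e^{-I(x)}=\prod_ig(x_i)$, where
$$
g(s)=g(1-s)=\inf_{\theta\in\RR}e^{\theta s}\,\frac{1-e^{-\theta}}\theta
$$
is positive and continuous on $(0,1)$. The choice $\theta=1/s$ shows that $g(s)\le es$. The minimiser tends to $+\infty$ as $s\downarrow0$, and $e^{\theta s}/\theta\ge es$ for $\theta>0$. Hence $g(s)/(es)\to1$ as $s\downarrow0$.

\emph{The mean.} It follows that $e\int_0^1g^{-1+1/L}\le2.02L$ for all large $L$. By Markov's inequality,
$$
\omega\le e^{Ld}e^{-(L-1)d}\Big(\int_0^1g^{-1+1/L}\Big)^d\le(2.02L)^d .
$$
So \eqref{eq:mean} gives
\begin{equation}\label{eq:cubemean}
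\EE N\le Cd^{3/2}(2.02L)^d .
\end{equation}

\emph{The variance.} The first term of the Fock space representation \cite[Chapter 18]{LP} gives
\begin{equation}\label{eq:fock}
\var V\ge n\int_K\big(n\,\EE\Delta(y)\big)^2\,dy .
\end{equation}
Let $U$ be uniform on $[-3/2,9/2]$. Then $\EE U=3/2$ and $\EE e^{-U}<3/4$. We can therefore fix $\gamma\in(0,1/5)$ such that
$$
4\vartheta:=\EE\log\big(1+\gamma(1-e^{-U})\big)>0 .
$$
Let $G$ be the set of $u\in[-3/2,9/2]^d$ with
$$
\Big|\sum_iu_i-\tfrac32d\Big|\le d^{2/3}\qquad\text{and}\qquad\sum_i\log\big(1+\gamma(1-e^{-u_i})\big)\ge3\vartheta d .
$$
By Chebyshev's inequality, $|G|\ge6^d/2$ for large $d$. Fix $\rho\ge7$ such that $g(s)\ge e^{-\vartheta}es$ for $s\le e^{6-\rho}$. Then fix $L\ge100\rho$ so large that \eqref{eq:cubemean} holds.

Put $\beta:=(L+3/2)d+d^{2/3}$. Let $H$ be the set of points $y$ with coordinates $y_i=e^{-1-r_i}$, where $r_i\ge\rho$ and $\beta\le\sum_ir_i\le\beta+1$. Then
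$$
n|H|\ge e^{Ld-d-\beta-1}\,\frac{(\beta-\rho d)^{d-1}}{(d-1)!}\ge\big(0.99L\,e^{-3/2}\big)^de^{-o(d)} .
$$
For $y\in H$ and $u\in G$ define $x$ by $x_i:=y_ie^{u_i}$, and put $z:=x+\gamma(x-y)$. Both points have all their coordinates in $(0,e^{6-\rho}]$, and
$$
e^{-2d^{2/3}-1}\le n\prod_i(ex_i)\le1,\qquad\prod_iz_i\ge e^{3\vartheta d}\prod_ix_i .
$$
By Lemma \ref{lem:tilt}, $nv(x)\le1$ and, for large $d$, $nv(z)\ge e^{\vartheta d}$. Therefore $\PP(x\notin P)\ge1/e$, while Lemma \ref{lem:tail} gives $\PP(z\notin P)\le6^d\exp(-e^{\vartheta d}/3)$. Since $x$ lies between $y$ and $z$, the event $E(x,y)$ has probability at least $1/4$ for large $d$. With $dx=\prod_ix_i\,du$ we obtain
$$
n\,\EE\Delta(y)\ge\tfrac14e^{-d}e^{-2d^{2/3}-1}|G|\ge(6/e)^de^{-o(d)}\qquad(y\in H).
$$
The $2^d$ copies of $H$ at the corners of the cube are disjoint. Inserting these estimates into \eqref{eq:fock}, we find for large $d$ that
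$$
\var V\ge\big(2\cdot0.99L\cdot36\,e^{-7/2}\big)^de^{-o(d)}\ge(2.15L)^d .
$$
By \eqref{eq:defect}, $\sqrt{\var N}\ge\sqrt{\var V}-\sqrt{\EE N}$. In view of \eqref{eq:cubemean}, the theorem holds for every $c_0>0$ with $(2.02L)^{1+c_0}<2.15L$.
\end{proof}

\end{document}
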